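\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Sign of the derivatives of order parameters\\ in the Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the Nishimori line the order parameters satisfy $m=q$ and $\partial q/\partial K=2\,\partial m/\partial K$. Nishimori asked in 2002 for a proof that these derivatives are positive. We prove this for the $\pm J$ model on the hypercubic lattice at weak disorder, and at any fixed disorder $p>1/2$ in high enough dimension. There $m$ and $q$ increase strictly on cooling down to zero temperature, with $m>q$ above the line and $q>m$ below it. The statement is nevertheless false in general: for every $p\in(1/2,1)$ we construct a periodic lattice on which both derivatives are negative in the ferromagnetic phase. For Gaussian interactions on trees and series-parallel graphs they are positive along the entire line.
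\end{abstract}

\section{Introduction}

Gauge symmetry is the source of most exact information on the ferromagnetic phase of finite-dimensional spin glasses \cite{N81,book}. It singles out the Nishimori line $K=K_p$, on which the magnetization $m$ equals the spin glass order parameter $q$. Here $K$ is the inverse temperature and $K_p$ is fixed by the disorder. This line is expected to divide the ferromagnetic phase into a warmer region with $m>q$ and a colder region with $q>m$.

Nishimori \cite{N02} proved that $\partial q/\partial K=2\,\partial m/\partial K$ on the line, for an arbitrary lattice. The expected crossover then follows near the line provided that
\begin{equation}
\frac{\partial m}{\partial K}>0\qquad\text{at } K=K_p . \label{question}
\end{equation}
He regarded the opposite sign as unlikely and left the proof of (\ref{question}) as an open problem.

Later work does not decide the question. The Griffiths inequalities of Morita, Nishimori and Contucci \cite{MNC} and of Kitatani \cite{Kitatani} give monotonicity \emph{along} the line, where temperature and disorder change together, whereas (\ref{question}) is a derivative across it. Peierls estimates \cite{HM} show that $m$ is close to one at weak disorder, but do not give the sign of its derivative. Pei \cite{Pei} recently gave a computer-assisted proof of reentrance on a decorated square lattice at one value of the disorder. In that example order is lost well below the line, and the slope on the line is not determined by this result.

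We show here that the answer depends on the lattice. On the hypercubic lattice we prove (\ref{question}), and the inequalities between $m$ and $q$, in a region that extends to zero temperature. In high dimension the value of $K_p$ that we require is within a factor $O(\sqrt{\log d})$ of the least value at which ferromagnetic order is possible. We then disprove (\ref{question}) for general periodic lattices, at every strength of disorder. Finally we prove it along the whole line for Gaussian interactions on series-parallel graphs.

The next section contains the three results, each followed by its proof. The last section discusses them, and three calculations are collected in the Appendix.

\section{Inequalities and a counterexample}

The $\pm J$ model has Boltzmann weight $\exp(K\sum_b\tau_bS_b)$, where $S_b=S_iS_j$ for the bond $b=\{i,j\}$. The $\tau_b=\pm1$ are independent and equal to $+1$ with probability $p\in(1/2,1)$, and $K_p=\frac12\log(p/(1-p))$. Boundary spins are up. Thermal and configurational averages are written $\langle\cdot\rangle_K$ and $[\,\cdot\,]$, and $m=[\langle S_i\rangle_K]$, $q=[\langle S_i\rangle_K^2]$.

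It is convenient to study the overlap between two temperatures and its derivative,
\[
R(K_1,K)=[\langle S_i\rangle_{K_1}\langle S_i\rangle_K],\qquad
D(K_1,K)=\frac{\partial R(K_1,K)}{\partial K}.
\]
On any finite graph the gauge transformation gives $m(K)=R(K_p,K)$ \cite{N81,N02}. Since $q(K)=R(K,K)$ and $R$ is symmetric,
\begin{equation}
\frac{\partial m}{\partial K}=D(K_p,K),\quad
\frac{\partial q}{\partial K}=2D(K,K),\quad
q-m=\int_{K_p}^{K}D(K,K')\,dK' . \label{reduce}
\end{equation}
Thus the sign of $D$ settles all the questions raised above.

\subsection{The hypercubic lattice}

Let $h$ be the sum of the $2d$ variables $\tau_b$ around a site of $\mathbb Z^d$. If the neighbours of that site were frozen up, $D$ would equal
\[
D_0(K_1,K)=[\tanh(K_1h)\,h\sech^2(Kh)]>0 .
\]

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $d\ge2$, put
\[
K_*=\frac{C\log d}{d\tanh K_p},
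\]
and suppose that $K_p\ge K_*$. Then for every box $\Lambda\subset\mathbb Z^d$ with up spins outside, every $i\in\Lambda$ and all $K_1,K\ge K_*$,
\begin{equation}
\left|\frac{D(K_1,K)}{D_0(K_1,K)}-1\right|
\le\exp\Big(-\frac d{40}\min(K_1,K,K_p)\tanh K_p\Big)\le\frac12 . \label{main}
\end{equation}
Hence $\partial m/\partial K>0$ and $\partial q/\partial K>0$ for all $K\ge K_*$. Moreover $m>q$ for $K_*\le K<K_p$, and $q>m$ for $K>K_p$.
\end{theorem}

The last two sentences follow from (\ref{main}) and (\ref{reduce}). The difficulty in (\ref{main}) is that $D_0$ is very small, and tends to zero as $K\to\infty$, so all errors must be bounded relative to it. We combine the quenched Peierls estimate \cite{HM} with an exchange of clusters between two replicas, a device familiar from disagreement percolation \cite{vdB}.

\medskip\noindent\emph{Notation.}
Take $i=0$ and write $\kappa=(\log d)/d$. For $K\ge K_*$ put
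\[
a=\min(2K,K_p),\qquad \zeta=a\tanh K_p\ge C\kappa,\qquad
z=[e^{-a\tau_b}]=\frac{\cosh(K_p-a)}{\cosh K_p}.
\]
If $C$ is large enough, then
\begin{equation}
z\le e^{-\zeta/2},\qquad (2d-1)\tanh K_p\ge 5/2 . \label{param}
\end{equation}
The first bound follows from $-\log z=\int_{K_p-a}^{K_p}\tanh u\,du$ and the concavity of $\tanh$. The second is immediate if $\tanh K_p\ge5/6$. Otherwise $K_p\le\frac32\tanh K_p$, and it follows from $\frac32\tanh^2K_p\ge C\kappa$. Note also that $n\le e^{2\kappa n}$ for $n\ge d$, so polynomial factors in $n$ can be absorbed by enlarging $C$.

Call two bonds \emph{adjacent} if they are sides of a common elementary square. Call a finite set of bonds \emph{closed} if it contains an even number of sides of every square. The closed sets are exactly the bond boundaries $F=\partial A$ of finite sets $A$ of sites, and their connected components are closed. Their sizes are even, because $|\partial A|$ is $2d|A|$ minus twice the number of bonds inside $A$.

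Put $\sigma(\partial A)=-1$ if $0\in A$ and $\sigma(\partial A)=1$ otherwise. This sign is multiplicative under symmetric difference. Write $\tau(F)=\sum_{b\in F}\tau_b$ and $F_0=\partial\{0\}$, so that $h=\tau(F_0)$. A spin configuration is described by $\Gamma=\{b:S_b=-1\}$, which is an arbitrary closed set of bonds touching $\Lambda$. Its weight is proportional to $e^{-2K\tau(\Gamma)}$, and $S_0=\sigma(\Gamma)$.

A \emph{cluster} is an ordered pair $(F,F')$ of closed sets such that $F\cup F'$ is connected and at least one of $\sigma(F),\sigma(F')$ is $-1$. Its size $n=|F\cup F'|$ is at least $2d$. We show in the Appendix that, for an absolute constant $c$,
\begin{equation}
\#\{\text{clusters of size } n\}\le e^{c\kappa n}. \label{count}
\end{equation}

\medskip\noindent\emph{Expansion of the derivative.}
For two independent replicas $\Gamma,\Gamma'$ at coupling $K$ we have
$\partial_K\langle S_0\rangle=2\langle\sigma(\Gamma)(\tau(\Gamma')-\tau(\Gamma))\rangle$.
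Let $F_j$ and $F_j'$ be the parts of $\Gamma$ and $\Gamma'$ in the $j$th component of $\Gamma\cup\Gamma'$. Exchanging $F_j$ with $F_j'$ preserves the product weight and the components. Averaging over all such exchanges gives
\begin{equation}
\partial_K\langle S_0\rangle=\Big\langle\sum_j
\big(\tau(F_j')-\tau(F_j)\big)\big(\sigma(F_j)-\sigma(F_j')\big)\Pi_j\Big\rangle, \label{swap}
\end{equation}
where $\Pi_j=\prod_{k\ne j}\frac12(\sigma(F_k)+\sigma(F_k'))\in\{0,\pm1\}$. Only clusters with $\sigma(F_j)\ne\sigma(F_j')$ contribute. Write (\ref{swap}) as $T_0+T_1$, where $T_0$ comes from $(F_0,\emptyset)$ and $(\emptyset,F_0)$.

We shall compare all errors with $W=[\,|h|\sech^2(Kh)]$. We claim that
\begin{equation}
W\ge\frac{2}{3d}\,z^{2d}e^{-2(2K-a)} . \label{W}
\end{equation}
Indeed $W\ge2[e^{-2Kh}\mathbf 1_{h\ge2}]=2z^{2d}[e^{-(2K-a)h}\mathbf 1_{h\ge2}]'$, where $[\,\cdot\,]'$ is the bond distribution with $K_p$ replaced by $K_p-a\ge0$. If $a=K_p$, keep only the term $h=2$. If $a=2K$, note that the bias can only increase the probability of $h\ge2$. In both cases (\ref{W}) follows from $\binom{2d}{d+1}4^{-d}\ge1/(3d)$.

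\medskip\noindent\emph{The term $T_1$.}
Fix a cluster $(F,F')$ and let $u=\tau(F)$, $v=\tau(F')$. Let $w$ be the thermal probability that $\Gamma$ has no bond in or adjacent to $F\cup F'$. The probability that the cluster occurs as one of the $(F_j,F_j')$ is
\begin{equation}
P=(we^{-2Ku})(we^{-2Kv}), \label{P}
\end{equation}
and each of the two factors is itself a probability.

The cluster contributes nothing if $u=v$. Otherwise $|u-v|\ge2$ by parity. Suppose that $v>u$. Since $w\le\min(1,e^{2Ku})$ and $a\le2K$,
\begin{align}
P&\le e^{-2K(v-u)-4K\max(u,0)}\le e^{-2(2K-a)}\,e^{-a(v-u)-2a\max(u,0)}\nonumber\\
&\le e^{-2(2K-a)}\min\{e^{-au},e^{-av},e^{-a(u+v)}\}. \label{three}
\end{align}
The final bound is symmetric, so it also holds for $u>v$. The first two entries of the minimum have configurational averages $z^{|F|}$ and $z^{|F'|}$. The third has average at most $z^{|F\triangle F'|}$, because $[e^{-2a\tau_b}]\le1$ for $a\le K_p$. With $N=\max(|F|,|F'|,|F\triangle F'|)$, the average absolute contribution of the cluster is therefore at most $2Nz^Ne^{-2(2K-a)}$.

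For a cluster in $T_1$, write $F=\partial A$ and $F'=\partial A'$. Then $0\in A\triangle A'$ and $\{A,A'\}\ne\{\emptyset,\{0\}\}$, so one of $A$, $A'$, $A\triangle A'$ has at least two sites. Such a set meets at least $2d-1$ lines parallel to the axes, and each line carries at least two boundary bonds. Hence $N\ge4d-2\ge3d$. The size of the cluster is at most $2N$, so for large $C$
\[
e^{2(2K-a)}[\,|T_1|\,]\le\sum_{N\ge3d}4N^2e^{2c\kappa N}z^N
\le\sum_{N\ge3d}z^{11N/12}\le2d\,z^{11d/4}.
\]
Together with (\ref{W}) and (\ref{param}), this gives
\begin{equation}
[\,|T_1|\,]\le3d^2e^{-3d\zeta/8}\,W. \label{T1}
\end{equation}

\medskip\noindent\emph{The term $T_0$.}
Call a component $\gamma\ne F_0$ of $\Gamma$ \emph{near} if $\sigma(\gamma)=-1$ or if $\gamma\cup F_0$ is connected. Let $\varepsilon_K$ be the thermal probability that a near component exists. When there is none, all neighbours of $0$ are up, and flipping $S_0$ does not create one. Therefore
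\begin{equation}
|\langle S_0\rangle_K-\tanh Kh|\le2\varepsilon_K. \label{onesite}
\end{equation}

In the configurations contributing to $T_0$, one replica is $G$ or $G\cup F_0$ and the other is $G'\cup F_0$ or $G'$, where $G$ and $G'$ have no bond in or adjacent to $F_0$. The factor $\Pi_j$ depends only on $G$ and $G'$. Summing first over the presence of $F_0$ in each replica gives $T_0=h\sech^2(Kh)\langle\omega\rangle$. Here $\omega$ is that factor when both replicas have the form just described, with or without $F_0$, and is zero otherwise. Since $|\omega|\le1$, and $\omega=1$ when neither replica has a near component,
\begin{equation}
|T_0-h\sech^2(Kh)|\le4\varepsilon_K|h|\sech^2(Kh). \label{T0}
\end{equation}

We now bound $\varepsilon_K$ for arbitrary fixed values of the $\tau_b$ on $F_0$. Let $\gamma=\partial A$ be near. Put $\gamma^\circ=\gamma\setminus F_0$ and $\nu=|\gamma^\circ|$, and let $k$ be the number of neighbours of $0$ in $A$.

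From each such neighbour start $2d-1$ rays parallel to the axes that avoid $0$. All these rays have disjoint sets of bonds, and each contains a bond of $\gamma^\circ$. Thus $\nu\ge(2d-1)k$. If $k=0$, then $\gamma^\circ$ is the boundary of the nonempty set $A\setminus\{0\}$, so $\nu\ge2d-1$ in all cases.

If $\gamma\subset\Gamma$, flipping the spins in $A\setminus\{0\}$ lowers $\tau(\Gamma)$ by at least $\tau(\gamma^\circ)-k$. The thermal probability of $\gamma\subset\Gamma$ is therefore at most
\[
\min\big(1,e^{-2K(\tau(\gamma^\circ)-k)}\big)\le e^{-a(\tau(\gamma^\circ)-k)} .
\]
By (\ref{param}), its average over the bonds outside $F_0$ is at most $(ze^{a/(2d-1)})^\nu\le e^{-\zeta\nu/10}$. Either $(\gamma,\emptyset)$ or $(\gamma,F_0)$ is a cluster of size at most $3\nu$. So for large $C$,
\begin{equation}
[\,\varepsilon_K\mid\tau_b,\ b\in F_0\,]\le\sum_{\nu\ge2d-1}3\nu e^{3c\kappa\nu-\zeta\nu/10}
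\le\sum_{\nu\ge d}e^{-\zeta\nu/20}\le2d\,e^{-d\zeta/20}. \label{eps}
\end{equation}

\medskip\noindent\emph{Completion of the proof.}
Let $\zeta_0=\min(K_1,K,K_p)\tanh K_p$. Use (\ref{onesite}) at $K_1$, use (\ref{T1}) and (\ref{T0}) at $K$, and use (\ref{eps}) at both. This gives
\[
|D-D_0|\le[\,|T_1|\,]+\big[(2\varepsilon_{K_1}+4\varepsilon_K)|h|\sech^2(Kh)\big]
\le15d^2e^{-d\zeta_0/20}\,W .
\]
Since $h$ is even and $K_1\ge1/d$, we have $D_0\ge W\tanh2K_1\ge W/d$. Finally $e^{d\zeta_0/40}\ge d^{C/40}\ge15d^3$ for large $C$, which proves (\ref{main}).

\subsection{A lattice with negative derivatives}

On a periodic lattice with inequivalent sites, let a bar denote the average over all free sites of the finite system. Relations (\ref{reduce}) hold for these averages too.

\begin{theorem}
Let $p\in(1/2,1)$, $d\ge2$ and $L>0$. There is a connected $\mathbb Z^d$-periodic simple graph of bounded degree, planar if $d=2$, with the following property. For some $c_0>0$ and some open interval $I\ni K_p$, the $\pm J$ model on every box of unit cells with up boundary spins satisfies
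\[
\bar R(K_1,K)\ge c_0,\qquad \bar D(K_1,K)\le-L\qquad(K_1,K\in I).
\]
Hence on $I$ the system is ferromagnetic, with $\partial\bar m/\partial K\le-L$ and $\partial\bar q/\partial K\le-2L$. Moreover $\bar q>\bar m$ for $K<K_p$ in $I$, and $\bar m>\bar q$ for $K>K_p$ in $I$.
\end{theorem}

Write $\theta=\tanh K_p$. Summing out the inner spins of a path of length $\ell$ leaves one bond of strength $\lambda_\ell(K)=\artanh(\tanh^\ell K)$, whose sign has mean $\theta^\ell$. Long paths are weak but very sensitive to temperature, as in other uses of decorated bonds (see \cite{Pei}). We place them in parallel with a few strong paths.

\medskip\noindent\emph{The decoration.}
Join two sites $x$ and $y$ by $n_1$ paths of length $2$ and $n_2$ paths of length $\ell$. Their effective coupling is $X=U+Y$, where $U$ comes from the short paths and $Y$ from the long ones. Let $g(K_1,K)=[\tanh X(K_1)\tanh X(K)]$. Apply the gauge identity with $S_x$ fixed up. At $K_1=K=K_p$ it gives
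\begin{equation}
\partial_Kg=\partial_K[\tanh X]
=\frac{\lambda_2'}{\lambda_2}[U\sech^2X]+\frac{\lambda_\ell'}{\lambda_\ell}[Y\varphi(Y)], \label{gadget}
\end{equation}
where $\varphi(t)=[\sech^2(U+t)]$. We show in the Appendix that for every $p$ one can choose $n_1$ so that
\begin{equation}
\chi:=\varphi(0)+\varphi'(0)=[\sech^2U\,(1-2\tanh U)]<0 . \label{chi}
\end{equation}

Fix this $n_1$. For a Gaussian variable $Y_s$ with mean and variance $s$, integration by parts gives
\[
[Y_s\varphi(Y_s)]=s[\varphi(Y_s)+\varphi'(Y_s)]=s(\chi+o(1))\qquad(s\to0).
\]
Fix $s>0$ for which this is negative, and take $n_2=\lfloor s\theta^{-2\ell}\rfloor$. As $\ell\to\infty$, the central limit theorem shows that $Y$ converges in distribution to $Y_s$. Its second moment stays bounded, so $[Y\varphi(Y)]$ tends to a negative limit. Meanwhile $\lambda_\ell'/\lambda_\ell\sim\ell(1-\theta^2)/\theta$, and the first term on the right of (\ref{gadget}) is at most $n_1\lambda_2'$ in absolute value. Thus
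\begin{equation}
\partial_Kg(K_p,K_p)\to-\infty\qquad(\ell\to\infty). \label{neg}
\end{equation}

\medskip\noindent\emph{The backbone.}
Replace each bond of $\mathbb Z^d$ by $r$ parallel paths of length $2$. The spins on $\mathbb Z^d$ then form an Ising model at coupling $\lambda_2(K)$, in which $\tau_b$ is a sum of $r$ independent signs with mean $\theta^2$. Put $a=\lambda_2(K_p)$ and $z=\sech a<1$, so that $[e^{-a\tau_b}]=z^r$. Let $I_0$ be a compact neighbourhood of $K_p$ on which $2\lambda_2(K)\ge a$.

Equations (\ref{swap}) and (\ref{P}) still apply, with $\lambda_2$ in place of $K$. They give $P\le\min(e^{-au},e^{-av})$, so $[P]\le z^{rn/2}$ for a cluster of size $n$. For $x\in\Lambda$ and $K\in I_0$ it follows that
\[
[\,|\partial_K\langle S_x\rangle|\,]\le\lambda_2'(K)\sum_{n\ge2d}2rn\,e^{c\kappa n}z^{rn/2}.
\]
Also, $S_x=-1$ requires a component of $\Gamma$ enclosing $x$, so the Peierls estimate gives
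\[
[1-\langle S_x\rangle]\le2\sum_{n\ge2d}e^{c\kappa n}z^{rn}.
\]
Both sums tend to zero as $r\to\infty$. Fix $r$ so that the two bounds are at most $1$ and $1/4$ respectively. Then $R_x\ge1/2$ and $|D_x|\le1$ on $I_0\times I_0$, uniformly in $\Lambda$ and $x$. The subscript indicates the site at which $R$ and $D$ are evaluated.

\medskip\noindent\emph{The lattice.}
Attach a copy of the decoration to every $x\in\mathbb Z^d$, and attach $M$ leaves to its site $y$. A piece attached at a single site does not affect the rest of the system. The magnetization of each of its sites is $\langle S_x\rangle$ times a smooth function of $K$ that depends only on the bonds of the piece. For a leaf,
\[
R_{\rm leaf}=\tanh K_1\tanh K\;g(K_1,K)\,R_x .
\]
Whenever $\partial_Kg<0$, this gives
\[
D_{\rm leaf}\le\tanh K_1\,\big(2+\tfrac12\tanh K\;\partial_Kg\big).
\]
By (\ref{neg}) we can fix $\ell$ so that the right side is less than $-2L$ at $(K_p,K_p)$. Also $g(K_p,K_p)=[\tanh^2X]>0$. By continuity there are $I\subset I_0$ and $c_0>0$, independent of $\Lambda$ and $M$, such that $D_{\rm leaf}\le-2L$ and $R_{\rm leaf}\ge2c_0$ on $I\times I$.

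At all other sites $R$ and $D$ are bounded uniformly in $\Lambda$ and $M$. For sites of the decoration this follows from the product form above. The midpoint of a backbone path from $x$ to $x'$, with bond signs $\tau$ and $\tau'$, has magnetization $\frac12\tanh(2K)(\tau\langle S_x\rangle+\tau'\langle S_{x'}\rangle)$, so it follows there too. The number of these sites per cell does not depend on $M$. Taking $M$ large proves Theorem 2.

\subsection{Gaussian interactions}

Now replace $\tau_b$ by independent Gaussian variables $J_b$ with mean $K_p>0$ and variance one. The Nishimori line is again $K=K_p$, and (\ref{reduce}) remains valid \cite{book}. Merge all boundary sites into one up spin. We call the system \emph{series-parallel} if the network between $i$ and that spin is built from single bonds by series and parallel composition. Any finite tree with up spins on a nonempty set of leaves is of this type, for any free site $i$, once branches without boundary spins are discarded. So are the hierarchical diamond lattices between their two terminals.

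\begin{theorem}
For Gaussian interactions on a finite series-parallel system, $\partial q/\partial K=2\,\partial m/\partial K>0$ at $K=K_p$, for every $K_p>0$.
\end{theorem}

Let $X$ be the effective coupling of a network and $\dot X=\partial X/\partial K$, both at $K=K_p$. The variable $\dot X$ is integrable, since $|\dot X|\le\sum_b|J_b|$. Define $\rho$ and $\eta$ by
\[
[e^{-X}f(X)]=\int\rho f\,dx,\qquad[e^{-X}\dot Xf(X)]=\int\eta f\,dx .
\]
We prove the following by induction, along with the existence of these densities.
\begin{itemize}
\item[(a)] The law of $(X,\dot X)$, reweighted by $e^{-X}$, is invariant under $(X,\dot X)\to(-X,-\dot X)$. In particular $\rho$ is even and $\eta$ is odd.
\item[(b)] $\rho$ is nonincreasing on $(0,\infty)$.
\item[(c)] $\eta\ge0$ on $(0,\infty)$, and $\eta$ does not vanish almost everywhere.
\end{itemize}
Property (a) is the gauge symmetry, known in coding theory as the symmetry condition for log-likelihood ratios \cite{RU}. The theorem follows from (a) and (c), because
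\[
\frac{\partial m}{\partial K}=[\dot X\sech^2X]=2\int_0^\infty\eta(x)\sinh x\,\sech^2x\,dx>0 .
\]

For one bond, $\rho\propto e^{-x^2/2K_p^2}$ and $\eta=x\rho/K_p$, so all three properties hold.

In parallel composition $X=X_1+X_2$, and (a) is clear. We have $\rho=\rho_1*\rho_2$ and $\eta=\eta_1*\rho_2+\rho_1*\eta_2$. Property (b) is Wintner's theorem that a convolution of symmetric unimodal densities is symmetric unimodal \cite{DJ}. For $x>0$,
\[
(\eta_1*\rho_2)(x)=\int_0^\infty\eta_1(y)\big(\rho_2(x-y)-\rho_2(x+y)\big)\,dy\ge0
\]
by (b), and likewise for the other term. Finally $\int x\eta=\int x\eta_1\int\rho_2+\int\rho_1\int x\eta_2>0$, which gives (c).

In series composition $\tanh X=\tanh X_1\tanh X_2$. Put $V=\dot X\sgn X$. Property (a) says that, given $(|X|,V)$, the sign of $X$ has mean $\tanh|X|$. Property (c) says that the conditional mean of $V$ given $|X|$ is nonnegative and not identically zero. Now $\sgn X=\sgn X_1\sgn X_2$ and $V=c_1V_1+c_2V_2$, where $c_1,c_2$ are positive functions of $|X_1|,|X_2|$. By independence, (a) and (c) are inherited.

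It remains to check (b) in series. The variable $s=\sinh|X|$ has density $2\rho(x)$ at $s=\sinh x$. So (b) says that $s$ has a nonincreasing density. Equivalently, by Khinchine's representation \cite{DJ}, its law is a mixture of uniform laws on intervals $[0,A]$. The series rule reads
\begin{equation}
s=\frac{s_1s_2}{\sqrt{1+s_1^2+s_2^2}} . \label{series}
\end{equation}
We show in the Appendix that $s$ has a nonincreasing density when $s_1$ and $s_2$ are independent and uniform on $[0,A_1]$ and $[0,A_2]$. Taking mixtures completes the induction.

\section{Discussions}

The bounds in Theorems 1 and 2 do not depend on the volume. Once integrated in $K$, they hold for every thermodynamic limit taken along boxes, so strict monotonicity and the strict inequalities between $m$ and $q$ survive that limit.

Theorem 1 establishes the crossover proposed in \cite{N02}. For $K_*\le K<K_p$ it also yields $m(K)<m(K_p)$ and $q(K)<q(K_p)$, which were obtained there in nonstrict form under the assumption $m\ge q$. In a fixed dimension the theorem applies for $p$ close to one and gives the slope on the line,
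\[
\frac{\partial m}{\partial K}\Big|_{K=K_p}\sim8\binom{2d}{d-1}(1-p)^{d+1}\qquad(p\to1).
\]
This is the contribution of $h=2$ to $D_0$. On the square lattice it equals $32(1-p)^3$.

In high dimension the hypothesis holds as soon as $K_p\ge C'\sqrt{(\log d)/d}$, with $C'$ absolute. For comparison, the information-percolation bound \cite{AB,PW} states that $q(K_p)$ is at most the probability that $i$ is connected to the boundary in bond percolation with density $\tanh^2K_p$. Since $m(K)^2\le q(K_p)$ by the Schwarz inequality, there is no ferromagnetic order at any temperature if $(2d-1)\tanh^2K_p<1$. The condition on $K_p$ is thus within a factor $O(\sqrt{\log d})$ of the best possible.

Theorem 2 realizes the behaviour that was considered unlikely in \cite{N02}, in which both order parameters decrease on cooling through the line. Consequently no argument valid on an arbitrary lattice, and in particular none based on gauge symmetry alone, can prove (\ref{question}). The mechanism is that the effective field $U$ has a gap around zero, so that strengthening a weak competing field lowers the average magnetization. The decoration with $S_x$ fixed is a tree with up leaves. Theorem 3 therefore shows that the same geometry gives the positive sign for Gaussian interactions, where property (b) excludes such a gap.

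Two questions remain open. The lattice of Theorem 2 is strongly decorated, and Theorem 1 does not reach the multicritical point, so we do not know whether (\ref{question}) holds on the whole ferromagnetic part of the line on $\mathbb Z^d$. Nor do we know whether Theorem 3 extends to arbitrary graphs.

\section*{Appendix}

\emph{Proof of (\ref{count}).}
For single contours a bound of this form is due to Lebowitz and Mazel \cite{LM} and was sharpened by Balister and Bollob\'as \cite{BB}. We give a short covering argument for pairs.

Let $B=F\cup F'$ have $n$ bonds. A bond of $B$ lies in $2(d-1)$ squares. Each contains another bond of $B$, and these other bonds are distinct. Take a maximal subset $T\subset B$ whose elements are at mutual distance at least $3$ in the adjacency graph of $B$. Their closed neighbourhoods in $B$ are disjoint, so $|T|\le n/(2d-1)\le n/d$. Every bond of $B$ is within distance $2$ of $T$.

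Choose an axis for which the set $B_\parallel$ of bonds of $B$ parallel to it has at most $n/d$ elements. The set $Q=T\cup B_\parallel$ has at most $2n/d$ elements. It is connected in the graph joining bonds at adjacency distance at most $5$, which has degree at most $\Delta=(6d)^5$.

One of $F,F'$ encloses the origin, so $B$ contains a bond on each half of the chosen axis. As $B$ is connected, the bond on the positive half is among the first $n$, and it belongs to $Q$. There are at most $\Delta^{2k}$ connected sets of size $k$ through a given bond, as one sees by walking around a spanning tree.

Mark each element of $Q$ as belonging to $F$ only, to $F'$ only, or to both. A closed set $\partial A$ is determined by its bonds parallel to one axis, since $A$ is recovered by counting crossings along lines. The marked set $Q$ and the axis therefore determine the cluster. The number of clusters is at most
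\[
dn\sum_{k\le2n/d}(3\Delta^2)^k\le2dn\,(3\Delta^2)^{2n/d}\le e^{c\kappa n}.
\]

\medskip\noindent\emph{Proof of (\ref{chi}).}
Write $n=n_1$ and $\lambda=\lambda_2(K_p)$. The variable $U$ takes the value $u=(2j-n)\lambda$ with probability $\binom nje^u/(2\cosh\lambda)^n$. The even part of $e^u\sech^2u\,(1-2\tanh u)$ is
\[
f(u)=\sech u\,(1-2\tanh^2u)=-(\sech u)'' .
\]
Hence
\[
\chi=(2\cosh\lambda)^{-n}\sum_{j=0}^n\binom njf\big((2j-n)\lambda\big).
\]
If $\lambda\ge1$, then $\tanh^2\lambda>1/2$ and $n=1$ suffices.

If $\lambda<1$, divide the sum by $\binom n{(n+1)/2}$ and let $n\to\infty$ through odd values. By dominated convergence the result tends to $\sum_{j\in\mathbb Z}f((2j+1)\lambda)$. The Fourier transform of $f$ is $\pi\xi^2\sech(\pi\xi/2)$, so Poisson summation gives
\[
\sum_{j\in\mathbb Z}f\big((2j+1)\lambda\big)=\frac{\pi^3}{\lambda^3}\sum_{k\ge1}(-1)^kk^2\sech\frac{\pi^2k}{2\lambda}.
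\]
The ratio of the absolute values of consecutive terms is at most $8e^{-\pi^2/2\lambda}<1$. The alternating series is therefore negative, and $\chi<0$ for all large odd $n$.

\medskip\noindent\emph{The density of (\ref{series}).}
Put $t=\sqrt{1+s^2}$ and $w_j=\sqrt{s_j^2-s^2}$. Then (\ref{series}) is equivalent to $w_1w_2=st$. With $r=w_1-w_2$, the map $(s_1,s_2)\mapsto(s,r)$ is a bijection from $(0,\infty)^2$ onto $(0,\infty)\times\mathbb R$. From $s_2=s\sqrt{1+s_1^2}/w_1$ and $r=w_1-st/w_1$ we find
\[
\Big(\frac{\partial s_2}{\partial s}\Big)_{s_1}=\frac{s_1^2\sqrt{1+s_1^2}}{w_1^3},\qquad
\Big(\frac{\partial r}{\partial s_1}\Big)_{s}=\frac{(w_1+w_2)s_1}{w_1^2}.
\]
Now $s_1^2(1+s_1^2)=w_1^2\{(w_1+w_2)^2+(t-s)^2\}$ and $(w_1+w_2)^2=r^2+4st$. Dividing the first derivative by the second therefore gives
\[
ds_1\,ds_2=\Big(1+\frac{(t-s)^2}{r^2+4st}\Big)^{1/2}ds\,dr .
\]
For fixed $r$ this Jacobian decreases with $s$, since $t-s$ decreases and $st$ increases.

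The constraints $s_j\le A_j$ become $s<\min(A_1,A_2)$ and $-r_2(s)\le r\le r_1(s)$, where
\[
r_j(s)=\sqrt{A_j^2-s^2}-\frac{st}{\sqrt{A_j^2-s^2}}
\]
also decreases with $s$. The density of $s$ is thus $(A_1A_2)^{-1}$ times the integral of a decreasing positive function over a shrinking, possibly empty, interval. It is therefore nonincreasing.

\begin{thebibliography}{99}
\bibitem{N81} H. Nishimori, Prog. Theor. Phys. \textbf{66} (1981) 1169.
\bibitem{book} H. Nishimori, \emph{Statistical Physics of Spin Glasses and Information Processing} (Oxford University Press, 2001).
\bibitem{N02} H. Nishimori, Derivatives and inequalities for order parameters in the Ising spin glass, arXiv:cond-mat/0206438.
\bibitem{MNC} S. Morita, H. Nishimori and P. Contucci, Griffiths inequalities for the Gaussian spin glass, arXiv:cond-mat/0403625.
\bibitem{Kitatani} H. Kitatani, Griffiths inequalities for Ising spin glasses on the Nishimori line, arXiv:0811.0423.
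\bibitem{HM} T. Horiguchi and T. Morita, J. Phys. A \textbf{15} (1982) L75.
\bibitem{Pei} Y. R. Pei, Vertical and reentrant ferromagnetic boundaries below the Nishimori point, arXiv:2609.37479.
\bibitem{vdB} J. van den Berg, Commun. Math. Phys. \textbf{152} (1993) 161.
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory} (Cambridge University Press, 2008).
\bibitem{DJ} S. Dharmadhikari and K. Joag-Dev, \emph{Unimodality, Convexity, and Applications} (Academic Press, 1988).
\bibitem{AB} E. Abbe and E. Boix, An information-percolation bound for spin synchronization on general graphs, arXiv:1806.03227.
\bibitem{PW} Y. Polyanskiy and Y. Wu, Application of information-percolation method to reconstruction problems on graphs, arXiv:1806.04195.
\bibitem{LM} J. L. Lebowitz and A. E. Mazel, Improved Peierls argument for high dimensional Ising models, arXiv:cond-mat/9809158.
\bibitem{BB} P. N. Balister and B. Bollob\'as, Commun. Math. Phys. \textbf{273} (2007) 305.
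\end{thebibliography}

\end{document}
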